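\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\la}{\lambda}

\title{On Hypergeometric Representations of\\ Atkin Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
El-Guindy and Ismail expressed the Atkin polynomials of the modular group through associated Jacobi polynomials. We determine exactly how far this extends. A genus zero Fuchsian group with a cusp has such a representation if and only if it lies in a triangle group whose Hauptmodul is a polynomial in its own, and we then give the representation explicitly. For any other group, only finitely many Atkin polynomials have a formula of given length in nested generalized hypergeometric functions, even if the formula may vary arbitrarily with the degree. We prove the corresponding dichotomy for every irreducible second order Fuchsian equation with equal exponents at infinity.
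\end{abstract}

\section{Introduction}

Atkin's polynomials $A_n(j)$ are the monic orthogonal polynomials in the modular invariant for the scalar product given by the constant term of $fgE_2$. Their theory, including their congruence with the supersingular polynomials, was published by Kaneko and Zagier \cite{KZ}. Write $A_n(1728t)=1728^n\mathcal A_n(t)$. El-Guindy and Ismail \cite[Theorem 3.1]{EI} proved that
\begin{equation}\label{EI}
\mathcal A_{n+1}(t)=t\,V_n^{(1/2,-2/3)}(t;7/12)-\frac5{12}\,\cV_n^{(1/2,-2/3)}(t;7/12),
\end{equation}
where $V_n$ and $\cV_n$ are the monic associated Jacobi polynomials of Wimp \cite{Wim} and of Ismail and Masson \cite{IM}. From \eqref{EI} they obtained a formula for $\mathcal A_n$ involving a fixed number of Gauss functions, and from that formula asymptotics and a generating function.

Atkin polynomials have also been studied for congruence groups by Tsutsumi \cite{Ts1,Ts2}, for Fricke groups by Sakai \cite{Sa1,Sa2}, and for Hecke triangle groups by Lane \cite{Lane}. Nakaya \cite{Na} gave closed formulas for three companion families on the modular group. The most general setting so far is that of Bogo and Li \cite{BL}. They attach Atkin polynomials to genus zero curves in Hilbert modular varieties, describe them as Pad\'e denominators for the logarithmic derivative of a solution of a Picard--Fuchs equation, and compute their recurrence for triangle curves. To our knowledge, all the closed formulas in these works come from triangle groups.

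Here we find all cases in which an identity like \eqref{EI} exists. Among genus zero groups, they are the groups $\Gamma$ contained in a triangle group whose Hauptmodul is a polynomial in that of $\Gamma$. Such groups can have arbitrarily many cusps and elliptic points. In the remaining cases we rule out much more than associated Jacobi polynomials. Consider formulas of a given length made from algebraic operations, derivatives, primitives and functions ${}_pF_q$, nested in any way. Then no Atkin polynomial of sufficiently large degree has such a formula. Nothing is assumed about how the formula or its parameters depend on the degree, or about positivity or the recurrence coefficients. This applies, for example, to $\Gamma_0(5)$ and to the Fricke groups of levels $5$ and $7$, although the differential equations of these groups are themselves solvable by Gauss functions.

Section 2 collects the facts that we quote, and Section 3 states the classification. The representations are proved in Section 4. The converse occupies Sections 5--7: we pass to an equation in which the degree has become a transcendental exponent, show that a formula makes it an algebraic pullback of Gauss's equation, and then descend to a polynomial pullback. Section 8 treats Fuchsian groups.

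We write $F(a,b;c;z)$ for the Gauss function, $\Omega^1_{E/K}$ for K\"ahler differentials, and $G^0$ for the identity component of an algebraic group. For differential Galois theory we refer to \cite{PS}.

\section{Preliminaries}

Let $S=\sum_{k\ge0}s_kx^{-k-1}$ be a series which is not rational, and put $\cL(x^k)=s_k$. An index $n\ge0$ is \emph{normal} if $\det(s_{i+j})_{0\le i,j<n}\neq0$. There are infinitely many normal indices. For each of them, the polynomials of degree at most $n$ that are $\cL$-orthogonal to all polynomials of degree less than $n$ are the multiples of one monic polynomial $A_n$ of degree $n$. Let $B_n$ be the polynomial part of $A_nS$. The fractions $B_n/A_n$ are the convergents of $S$, and for consecutive normal indices $n^-<n$ we have \cite[Chapter 2]{NS}
\begin{equation}\label{cf}
A_nB_{n^-}-A_{n^-}B_n\in\C^\times,\qquad A_{n^-}S-B_{n^-}=O(x^{-n}).
\end{equation}

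The polynomials $V_n^{(\alpha,\beta)}(t;c)$ and $\cV_n^{(\alpha,\beta)}(t;c)$ are defined from the rates
\[
\begin{gathered}
\hat\la_n=\frac{(n+c+\beta+1)(n+c+\alpha+\beta+1)}{(2n+2c+\alpha+\beta+1)(2n+2c+\alpha+\beta+2)},\\
\hat\mu_n=\frac{(n+c)(n+c+\alpha)}{(2n+2c+\alpha+\beta)(2n+2c+\alpha+\beta+1)}.
\end{gathered}
\]
Both satisfy $X_{n+1}=(t-\hat\la_n-\hat\mu_n)X_n-\hat\la_{n-1}\hat\mu_nX_{n-1}$ for $n\ge1$, with $V_0=\cV_0=1$, $V_1=t-\hat\la_0-\hat\mu_0$ and $\cV_1=t-\hat\la_0$.

A change of unknown by a matrix $G$ turns the system $v'=Mv$ into the system with matrix $G[M]=G'G^{-1}+GMG^{-1}$. Two $2\times2$ systems $M,\tilde M$ are \emph{projectively equivalent} over a field $E$ if $\tilde M-G[M]$ is scalar for some $G\in\GL_2(E)$. We apply this to second order equations through their companion systems. If no field is named, $E$ is the field of rational functions. For regular singular systems this means that the projective monodromy representations are conjugate.

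A \emph{Gauss equation} is a second order Fuchsian equation singular at most at $0,1,\infty$. Its exponent differences $\theta=(\theta_0,\theta_1,\theta_\infty)$ determine it projectively. We use the following classical facts. It is irreducible if and only if no $\theta_0\pm\theta_1\pm\theta_\infty$ is an odd integer. It is then projectively equivalent to the Gauss equation with differences $\theta+k$, for every $k\in\Z^3$ with even sum. If two of the $\theta_i$ lie in $\frac12+\Z$, its projective monodromy is dihedral. Every irreducible representation of the fundamental group of $\C\setminus\{0,1\}$ in $\PGL_2(\C)$ comes from a Gauss equation.

The \emph{hypergeometric equation} of type $(p,q)$ is
\begin{equation}\label{hyp}
\Big(\prod_{i=1}^p(\vartheta-\alpha_i)-t\prod_{i=1}^q(\vartheta-\beta_i)\Big)f=0,\qquad \vartheta=t\frac d{dt}.
\end{equation}
For $p\ne q$ it is singular only at $0$ and $\infty$. For $p=q$ it is Fuchsian, singular at most at $0,1,\infty$, and we need the following results of Levelt and of Beukers and Heckman; see \cite{BH} and \cite[\S3.5]{Katz}.

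\begin{thm}\label{BH}
Let $p=q$. The local monodromy $s$ of \eqref{hyp} at $1$ satisfies $\operatorname{rank}(s-1)\le1$. Conversely, every irreducible regular singular system on $\C\setminus\{0,1\}$ with $\operatorname{rank}(s-1)=1$ is equivalent to a hypergeometric equation. If \eqref{hyp} is irreducible, with Galois group $G$, then one of the following holds.
\begin{enumerate}
\item For some $k>1$ it splits over $\C(t^{1/k})$ into hypergeometric equations of order $p/k$ in the variables $\zeta t^{1/k}$, where $\zeta^k=1$.
\item The derived group of $G^0$ is trivial, $\SL_p$, $\mathrm{Sp}_p$ or $\SO_p$.
\end{enumerate}
\end{thm}

\section{The Atkin Polynomials}

Throughout, $L$ denotes an irreducible Fuchsian equation
\[
y''+c_1y'+c_0y=0,\qquad c_0,c_1\in\C(x),
\]
whose exponents at $\infty$ are both equal to some $\rho\in\C$. Its projective monodromy at $\infty$ is parabolic, and it has a unique solution $y=x^{-\rho}(1+\sum_{k\ge1}y_kx^{-k})$. By irreducibility $S=-y'/y$ is not rational. The \emph{Atkin polynomials of $L$} are the polynomials $A_n$ of this series, for normal $n$. This includes the Pad\'e denominators of \cite{BL}.

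Let $\Gamma\subset\mathrm{PSL}_2(\R)$ be a Fuchsian group of finite covolume and genus zero, with a cusp of width one at $\infty$. Let $x(\tau)$ be a Hauptmodul with its pole there. Let $e_i$ be its values at the elliptic points and the other cusps, and $h_i\le\infty$ the orders of these points. Put
\[
y^2=\frac{dx}{d\tau}\prod_i(x-e_i)^{1/h_i-1}.
\]
Then $y$ and $\tau y$ span the solutions of an equation $L_\Gamma$ of the above kind, with exponents $0,1/h_i$ at $e_i$. Its Atkin polynomials are those of $\Gamma$. For the modular group $y$ is a multiple of $\eta^2$, and $\cL(f)=\operatorname{Res}_\infty f\,dy/y$ is one twelfth of the constant term of $fE_2$.

For $a,b\in\C\setminus\Z$ let $H_{a,b}$ be the irreducible Gauss equation
\[
t(1-t)w''+(1+a-b-(2a+1)t)w'-a^2w=0,
\]
with solution $w=t^{-a}F(a,b;1;1/t)$ and exponent differences $(b-a,1-a-b,0)$. We abbreviate
\[
V_m(t)=V_m^{(a+b,\,b-a-1)}(t;1-b),\qquad \cV_m(t)=\cV_m^{(a+b,\,b-a-1)}(t;1-b).
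\]

A \emph{hypergeometric formula of length $\ell$} for a function $f$ is a list $f_0=x,f_1,\dots,f_\ell=f$ of meromorphic functions on some disc, in which each $f_i$ with $i\ge1$ is
\begin{itemize}
\item a complex constant, or the sum, product or quotient of two earlier entries; or
\item the derivative or a primitive of an earlier entry; or
\item a root of a nonzero polynomial of degree at most $\ell$ whose coefficients are earlier entries; or
\item a function $\Phi(f_k)$ with $k<i$, where $\Phi$ is any local solution of an equation \eqref{hyp} with $p,q\le\ell$ and arbitrary complex parameters.
\end{itemize}
Exponentials, logarithms and complex powers are all allowed by these rules.

\begin{thm}\label{main}
The following conditions on $L$ are equivalent.
\begin{enumerate}
\item[(a)] There are $a,b\in\C\setminus\Z$ and a nonconstant polynomial $\phi$ such that $L$ is projectively equivalent to the pullback of $H_{a,b}$ by $t=\phi(x)$.
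\item[(b)] There are $a,b\in\C\setminus\Z$ and a nonconstant polynomial $\phi$ such that, for every normal $n$ and $m=\lfloor n/\deg\phi\rfloor$,
\[
A_n=r_1V_m(\phi)+r_2\cV_m(\phi)+r_3V_{m+1}(\phi)+r_4\cV_{m+1}(\phi),
\]
where the $r_i\in\C(x)$ depend on $n$ but have bounded degrees.
\item[(c)] For some $\ell$, infinitely many $A_n$ have a hypergeometric formula of length $\ell$.
\end{enumerate}
\end{thm}

We call $\Gamma$ a \emph{tree group} if it lies in a triangle group $\Delta$ whose Hauptmodul $t$, with pole at $\infty$, is a polynomial $\phi(x)$. Equivalently, $\Delta=\Gamma\Delta_\infty$, where $\Delta_\infty$ is the stabilizer of $\infty$. We let $(h_0,h_1,\infty)$ be the signature of $\Delta$, with the point of order $h_i$ at $t=i$. Then $\phi$ has no finite critical values other than $0$ and $1$, so $\phi^{-1}[0,1]$ is a plane tree. Every plane tree arises in this way, already for $h_0=h_1=\infty$.

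\begin{thm}\label{groups}
The equation $L_\Gamma$ satisfies the conditions of Theorem \ref{main} if and only if $\Gamma$ is a tree group.
\end{thm}

\begin{rem}
If (a) fails, the length of the shortest formula for $A_n$ tends to infinity with $n$. Our proof gives no rate. Also, (c) concerns hypergeometric functions of one variable with constant parameters; we make no claim about multiple hypergeometric series.
\end{rem}

\section{Explicit Representations}

We begin with $H_{a,b}$ itself. This case is Gauss's continued fraction, and for triangle curves the recurrence is in \cite{BL}. Put $\la_0=b$, $\la_0^*=1-b$, and for $n\ge1$
\[
\la_n=\frac{(n+b)(n-a)}{2n(2n+1)},\quad
\la_n^*=\frac{(n+1-b)(n-a)}{2n(2n+1)},\quad
\mu_n=\frac{(n+a)(n-b)}{2n(2n-1)}.
\]
Define $P_0=1$, $P_1=t-b$ and
\begin{equation}\label{rec}
P_{n+1}=(t-\la_n-\mu_n)P_n-\la_{n-1}\mu_nP_{n-1},\qquad n\ge1.
\end{equation}
Our parameters give $\hat\la_n=\la_{n+1}$ and $\hat\mu_n=\mu_{n+1}$. Comparing the cases $n=0,1$, we therefore get
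\begin{equation}\label{PV}
P_{n+1}=tV_n-b\,\cV_n,\qquad n\ge0.
\end{equation}
Induction in \eqref{rec} gives
\begin{equation}\label{ends}
P_{n+1}(0)=-\la_nP_n(0),\qquad P_{n+1}(1)=\la_n^*P_n(1).
\end{equation}

Let $z=1/t$, $F_{-1}=F(a,b;1;z)$, and for $n\ge0$
\[
F_{2n}=F(a+n+1,b+n;2n+1;z),\quad F_{2n+1}=F(a+n+1,b+n+1;2n+2;z).
\]
The series attached to $H_{a,b}$ is $S_H=-w'/w=azF_0/F_{-1}$. The contiguous relations
\[
F_{2n-1}=F_{2n}-\la_nzF_{2n+1},\qquad F_{2n}=F_{2n+1}-\mu_{n+1}zF_{2n+2}
\]
show that
\[
R_n=a\,\la_0\mu_1\cdots\la_{n-1}\mu_n\,z^{n+1}F_{2n}/F_{-1}
\]
satisfies \eqref{rec}, with $R_0=S_H$ and $R_1=(t-b)S_H-a$. Hence, with $V_{-1}=0$,
\begin{equation}\label{rem}
R_n=P_nS_H-aV_{n-1}.
\end{equation}
Since $R_n$ has exact order $t^{-n-1}$, every index is normal and the $P_n$ are the Atkin polynomials of $H_{a,b}$.

For a tree group we take
\begin{equation}\label{ab}
a=\frac12\Big(1-\frac1{h_0}-\frac1{h_1}\Big),\qquad b=\frac12\Big(1+\frac1{h_0}-\frac1{h_1}\Big).
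\end{equation}
Then $L_\Delta=H_{a,b}$. Its pullback by $\phi$ is $L_\Gamma$, since the two equations have the same ratio of solutions $\tau$ and the same exponents at all finite points.

\begin{thm}\label{explicit}
Let $\Gamma$ be a tree group, $d=\deg\phi$, $D_0=\gcd(\phi',\phi)$ and $D_1=\gcd(\phi',\phi-1)$. Let $n=dm+k$ be normal, with $m\ge0$ and $1\le k\le d$. Up to a constant factor there is exactly one nonzero pair of polynomials $g_0,g_1$ with $\deg g_0<d-k$, $\deg g_1<k$ and
\begin{equation}\label{cong}
g_0\equiv\la_mg_1\pmod{D_0},\qquad g_0\equiv-\la_m^*g_1\pmod{D_1}.
\end{equation}
For a suitable choice of this factor,
\begin{equation}\label{tree}
\phi'(x)A_n(x)=g_1(x)P_{m+1}(\phi(x))+g_0(x)P_m(\phi(x)),
\end{equation}
where the $P_m$ are given by \eqref{PV} and \eqref{ab}.
\end{thm}

\begin{proof}
The derivative $\phi'$ is a constant multiple of $D_0D_1$. So \eqref{cong} consists of $d-1$ linear conditions on $d$ unknowns and has a nonzero solution. For any such solution, \eqref{ends} shows that the right side of \eqref{tree} equals $\phi'R$ for a polynomial $R$, and $\deg R\le n$. A nonzero first term has larger degree than the second, so $R\ne0$.

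Write $\Tr f(t)=\sum_{\phi(x)=t}f(x)$, and let $\cL_H$ be the functional of $H_{a,b}$. Since $S\,dx$ is the pullback of $S_H\,dt$, we have $\cL(f)=\cL_H(\Tr f)$. Thus
\[
\cL(Rf)=\cL_H\big(P_{m+1}\Tr(g_1f/\phi')\big)+\cL_H\big(P_m\Tr(g_0f/\phi')\big).
\]
For a polynomial $g$, the function $\Tr(g/\phi')$ is the coefficient of $1/x$ in $g/(\phi-t)=\sum_jt^jg/\phi^{j+1}$. It is therefore a polynomial of degree at most $(\deg g-d+1)/d$. If $\deg f<n$, the two traces have degrees at most $m-1+(2k-1)/d<m+1$ and $m-1/d<m$. Hence $\cL(Rf)=0$, and $R$ is a multiple of $A_n$. The linear map $(g_0,g_1)\mapsto R$ is injective, which gives uniqueness.
\end{proof}

\begin{rem}
For $d=1$ and $(h_0,h_1)=(3,2)$ we recover \eqref{EI}. For $k=d$ the theorem says that $A_n$ is a multiple of $P_{m+1}(\phi)$. This, and the use of the trace, belong to the theory of polynomial mappings \cite{BM,GV}. What makes every degree explicit here is that \eqref{ends} covers all critical values of $\phi$.

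As an example, $1728\phi=j=x^3(x^2+5x+40)$ defines a subgroup of index $5$ and signature $(2,3,3,\infty)$ in the modular group. Here $D_0=x^2$ and $D_1=x^2+4x+24$. For $k=1$ a solution of \eqref{cong} is $g_1=1$, $g_0=\la_m-(\la_m+\la_m^*)x^2(x-2)/144$.
\end{rem}

\begin{proof}[Proof that (a) implies (b)]
A projective equivalence matches the unique lines of solutions fixed by the monodromy at $\infty$. So there are a polynomial matrix $G$ with $\det G\ne0$ and a nonzero Laurent series $h$ in $1/x$ such that
\[
(1,S)^T=h\,G\,(1,S_H(\phi))^T .
\]
Put $(-B,A)=(-B_n,A_n)G$. For a constant $C$ independent of $n$ we have $\deg A\le n+C$ and $AS_H(\phi)-B=O(x^{C-n})$. Let $p_i=P_i(\phi)$ and $q_i=aV_{i-1}(\phi)$. By \eqref{rem}, for $i=m+1,m+2$ the polynomial
\[
Aq_i-Bp_i=p_i\,(AS_H(\phi)-B)-A\,R_i(\phi)
\]
has degree at most $C+2\deg\phi$. The two vectors $(-q_i,p_i)$ have constant nonzero determinant. By Cramer's rule, $(-B,A)$ is a combination of them with polynomial coefficients of bounded degree. Now multiply by $G^{-1}$ and use \eqref{PV}.
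\end{proof}

\begin{proof}[Proof that (b) implies (c)]
By irreducibility, continuation along some loop changes $R_0=S_H$. Let $\tilde R_n$ be the continuation of $R_n$ along that loop. Then \eqref{rem} and \eqref{PV} give
\[
P_n=\frac{R_n-\tilde R_n}{R_0-\tilde R_0},\qquad aV_{n-1}=P_nR_0-R_n,\qquad b\,\cV_n=tV_n-P_{n+1}.
\]
These are formulas of bounded length, of the kind found in \cite{Wim,IM}. Substitute them in (b).
\end{proof}

\section{A Limiting Differential Equation}

In Sections 5--7 we assume (c). The traceless companion matrix of $L$, for the vector $(y,-y')^T$, is
\[
M=\begin{pmatrix}c_1/2&-1\\c_0&-c_1/2\end{pmatrix}.
\]
Its Galois group is irreducible and contains a nontrivial unipotent element, so it is $\SL_2$. Let $\sigma$ be a common denominator of the entries of $M$. For normal $n\ge1$ put
\[
T_n=\begin{pmatrix}-B_n&A_n\\-\kappa_nB_{n^-}&\kappa_nA_{n^-}\end{pmatrix},\qquad M_n=T_n[M],
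\]
where the constant $\kappa_n$ is chosen by \eqref{cf} so that $\det T_n=1$. The first lemma is the usual structure relation of Laguerre--Hahn theory \cite{Ma}.

\begin{lemma}\label{LH}
The matrix $\sigma M_n$ is polynomial of degree less than $\deg\sigma$, and $\lim_{x\to\infty}xM_n$ has eigenvalues $\pm(n-\frac12)$.
\end{lemma}

\begin{proof}
Since $T_n\in\SL_2(\C[x])$, the matrix $\sigma M_n$ is polynomial. By \eqref{cf},
\[
T_n=W_n\begin{pmatrix}x^{-n}&0\\0&x^n\end{pmatrix}\begin{pmatrix}1&0\\-S&1\end{pmatrix},\qquad W_n\in\SL_2(\C[[1/x]]).
\]
The product of the last two factors transforms $M$ into
\[
\begin{pmatrix}c_1/2-S-n/x&-x^{-2n}\\0&S-c_1/2+n/x\end{pmatrix}.
\]
Both claims follow because $c_1=(2\rho+1)/x+O(x^{-2})$ and $S=\rho/x+O(x^{-2})$.
\end{proof}

There are finitely many possible shapes for a formula of length $\ell$. So we can choose an infinite set of normal indices whose formulas differ only in their constants, parameters, branches and choices of solutions. We may assume that the arguments of the hypergeometric steps are nonconstant, since otherwise the step produces a constant. Shrink the disc of each formula so that $M$ has a fundamental matrix on it, and so that each of these arguments maps it into a disc in $\C\setminus\{0,1\}$.

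Fix a nonprincipal ultrafilter on this set of indices. Let $\cM$ be an algebraic closure of the ultraproduct of the fields of meromorphic functions on the discs. It is a differential field whose field of constants is the ultrapower $K\supset\C$ of $\C$. The field $K$ is algebraically closed and has the cardinality of $\C$. It is thus abstractly isomorphic to $\C$, and the facts of Section 2 can be used over $K$. Let $E_0$ be the algebraic closure of $K(x)$ in $\cM$.

The sequences $(n)$, $(A_n)$ and $(T_n)$ define $\nu\in K\setminus\C$, $A\in\cM^\times$ and $T\in\SL_2(\cM)$. By Lemma \ref{LH}, the sequence $(M_n)$ defines a traceless matrix $M_\nu$ \emph{with entries in $K(x)$}, and
\begin{equation}\label{T}
T'=M_\nu T-TM.
\end{equation}
At $\infty$ the system $M_\nu$ is regular singular with exponent difference $2\nu-1$. Its other poles are zeros of $\sigma$. At such a zero $e$, the Taylor coefficients of the $T_n$ define a matrix in $\SL_2(K[[x-e]])$ which transforms $M$ into $M_\nu$. So $M_\nu$ is regular singular, and its exponents at all finite points lie in $\C$.

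The formulas give a tower of algebraically closed differential fields
\begin{equation}\label{tower}
E_0\subset E_1\subset\dots\subset E_r\subset\cM,\qquad A\in E_r.
\end{equation}
Here $E_{i+1}$ is the algebraic closure of a Picard--Vessiot extension of $E_i$. This extension is generated either by a primitive, or by a fundamental matrix of a hypergeometric equation with parameters in $K$, evaluated at some $u\in E_i\setminus K$.

\begin{lemma}\label{drop}
There is an $i$ such that $M_\nu$ has Galois group $\SL_2$ over $E_i$ and has a fundamental matrix with entries in $E_{i+1}$.
\end{lemma}

\begin{proof}
An invariant line of $M_\nu$ over $E_0$ is given by an algebraic solution of a Riccati equation, hence by finitely many polynomial identities over $K$. These would specialize to an algebraic invariant line of some $M_n$, and so of $M$, which is impossible. Proper connected subgroups of $\SL_2$ fix a line. Therefore $M_\nu$, and likewise $M$, has group $\SL_2$ over $E_0$.

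The two systems are not equivalent over $E_0$, because the exponents at $\infty$ are rational for $M$ and irrational for $M_\nu$. Let $\mathcal G_i$ be the Galois group of $M\oplus M_\nu$ over $E_i$. By Goursat's lemma $\mathcal G_0=\SL_2\times\SL_2$, so the rank four system \eqref{T} is irreducible over $E_0$. The $E_0$-span of the entries of $T$ is thus a simple differential module, and it is generated by its nonzero element $A$. Hence $T\in\SL_2(E_r)$.

Let $Y\in\SL_2(\cM)$ be a fundamental matrix of $M$, and use $TY$ for $M_\nu$. Then $\mathcal G_r$ lies in the diagonal. On the other hand, each $\mathcal G_{i+1}$ is a connected normal subgroup of $\mathcal G_i$, by the construction of \eqref{tower}. So each $\mathcal G_i$ is a product of some of the two factors. It follows that $\mathcal G_r$ is trivial, and we take the step at which the second factor disappears.
\end{proof}

\section{Nested Hypergeometric Functions}

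The step in Lemma \ref{drop} has transcendence degree at least three. It therefore comes from a hypergeometric equation $\mathcal H$, evaluated at some $u\in E_i\setminus K$. Let $G$ be the Galois group of $\mathcal H$ over $K(u)$, for the derivation $d/du$, and let $\mathfrak g$ be its Lie algebra. We first show that nesting is of no use. The argument adapts the use of Maurer--Cartan forms in the Ax--Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}.

\begin{lemma}\label{AS}
We have $u\in E_0$, and there is a surjection $\Psi:G^0\to\PGL_2$ whose associated system is projectively equivalent to $M_\nu$ over $E_0$.
\end{lemma}

\begin{proof}
Put $E=E_i$. The derivation $\partial$ of $\cM$ acts on differentials by the Lie derivative $D(f\,dg)=f'\,dg+f\,dg'$. Call a differential horizontal if $D$ kills it. The form $dx$ is horizontal. Each $\Omega^1_{E_{j+1}/E_j}$ is spanned by horizontal elements, namely the differential of the primitive or the entries of $Y^{-1}dY$, where $Y$ is the adjoined fundamental matrix. Hence all composition factors of the differential module $\Omega^1_{E/K}$ are trivial.

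Let $Y_1\in\SL_2(E_{i+1})$ be a fundamental matrix of $M_\nu$. It is a generic point of $\SL_2$ over $E$. Over the algebraically closed field $\overline{K(u)}\subset E$, the Picard--Vessiot torsor of $\mathcal H$ is trivial. After a gauge transformation over that field, $\mathcal H$ therefore reads $dY_2/du=QY_2$, where $Q\in\mathfrak g\otimes\overline{K(u)}$ and $Y_2\in G^0(E_{i+1})$ is generic over $\overline{K(u)}$.

The field $E'=E(Y_1,Y_2)$ is a Picard--Vessiot extension of $E$, and it is algebraic over $E(Y_2)$. Let $G'$ be its Galois group. Consider the matrices
\[
\Theta_1=Y_1^{-1}(dY_1-M_\nu Y_1\,dx),\qquad \Theta_2=Y_2^{-1}(dY_2-QY_2\,du)
\]
with entries in $\Omega^1_{E'/K}$. They take values in $\mathfrak{sl}_2$ and $\mathfrak g$. By genericity, the components of each of them in a basis of its Lie algebra are linearly independent over $E'$. They satisfy
\begin{equation}\label{MC}
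\Theta_j(\partial)=0,\qquad d\Theta_j=-\Theta_j\wedge\Theta_j,
\end{equation}
so they are horizontal by Cartan's formula. Let $U_j$ be the $K$-span of the entries of $\Theta_j$. The group $G'$ acts on $\Theta_j$ by conjugation. Thus both spaces are $G'$-stable, and $U_1$ is an irreducible representation of dimension three.

Let $U_0$ be the space of horizontal elements of $E'\otimes_E\Omega^1_{E/K}$. By the first paragraph, its composition factors under $G'$ are trivial. The image of $U_2$ spans $\Omega^1_{E'/E}$ over $E'$, so it contains every horizontal element of that module. Consequently $U_1\subset U_2+U_0$. The map $U_1\to(U_2+U_0)/U_2$ must vanish, and so $U_1\subset U_2$.

This means that $\Theta_1=\psi(\Theta_2)$ for a $K$-linear surjection $\psi:\mathfrak g\to\mathfrak{sl}_2$. By \eqref{MC}, $\psi$ is a homomorphism of Lie algebras. The adjoint action on $\mathfrak g/\ker\psi$ integrates it to $\Psi:G^0\to\PGL_2$. Lift $\Psi(Y_2)$ to $Y_3\in\SL_2(\cM)$. Then $dY_3=\psi(Q)Y_3\,du+Y_3\Theta_1$, and $g=Y_1Y_3^{-1}$ satisfies
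\begin{equation}\label{dg}
dg=M_\nu g\,dx-g\,\psi(Q)\,du .
\end{equation}
In particular the entries of $g$ are algebraic over $K(x,u)$.

If $x$ and $u$ were algebraically independent, \eqref{dg} would give $\partial g/\partial x=M_\nu g$. Then $M_\nu$ would have an algebraic fundamental matrix after extension of the constants to $\overline{K(u)}$. This is impossible, because extension of constants does not change the Galois group. Hence $u\in E_0$ and $g\in\SL_2(E_0)$, and \eqref{dg} is the required equivalence.
\end{proof}

\begin{lemma}\label{two}
Over $E_0$, the system $M_\nu$ is projectively equivalent to the pullback of a Gauss equation over $K$ by some $u\in E_0\setminus K$.
\end{lemma}

\begin{proof}
Among the pairs $(\mathcal H,u)$ satisfying the conclusion of Lemma \ref{AS}, choose one for which $\mathcal H$ has least order. Let $(p,q)$ be its type.

Suppose that $p\ne q$. The finite extension of $K(u)$ with group $G/G^0$ is unramified outside $0,\infty$, so it is some $K(u^{1/k})$. The rank three system belonging to $\operatorname{Ad}\circ\Psi$ is defined over this field and is singular only at $0,\infty$. It is regular singular because $M_\nu$ is. Its monodromy is cyclic, so its Galois group is abelian, a contradiction. Thus $p=q$.

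Suppose that $\mathcal H$ has a filtration over $E_0$, and let $\mathfrak n_1,\dots,\mathfrak n_k$ be the kernels of $\mathfrak g$ on the successive quotients. Their intersection is nilpotent. If $\psi$ were nonzero on each $\mathfrak n_j$, it would map each of them onto $\mathfrak{sl}_2$. It would then map their iterated bracket, which lies in the intersection, onto $\mathfrak{sl}_2$ as well. So $\psi$ factors through the action on one quotient, necessarily of rank at least two. A composition factor of $\mathcal H$ over $K(u)$ of rank at least two has nontrivial monodromy at $1$, and is hypergeometric by Theorem \ref{BH}. By minimality, $\mathcal H$ is therefore irreducible and is not in case 1 of that theorem.

The derived group of $G^0$ maps onto $\PGL_2$, so it is $\SL_2$, $\SO_3$ or $\SO_4$. In the first two cases, conjugation on $[\mathfrak g,\mathfrak g]\cong\mathfrak{sl}_2$ extends $\Psi$ to $G$. This gives a projective local system on the $u$-line minus $0,1,\infty$.

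In the last case $G$ consists of similitudes of a quadratic form. The monodromy $s$ at $1$ fixes a hyperplane pointwise, so it is an orthogonal reflection. It has order two and exchanges the two factors of $\mathfrak{so}_4$. The map $\Psi$ extends to the subgroup of index two that preserves the factors. The corresponding double cover of the $u$-line is branched at $1$ and at exactly one of $0,\infty$. It is rational, it has three points above $\{0,\infty\}$, and the monodromy above $1$ is $s^2=1$. So again we have a projective local system on a line minus three points.

In all cases this local system is irreducible, and hence comes from a Gauss equation.
\end{proof}

\section{Descent to a Polynomial Pullback}

It remains to replace the algebraic function $u$ by a polynomial. For $k\in\Z^3$ with even sum, let $O_k$ be the open octahedron $\{\xi\in\R^3:\sum_i|\xi_i+k_i|<1\}$.

\begin{lemma}\label{oct}
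Let $X\subset\R^3$ be an affine subspace of positive dimension, contained in none of the planes $\xi_1\pm\xi_2\pm\xi_3=2j+1$, $j\in\Z$. If $X$ meets no $O_k$, then two coordinates are constant on $X$ and lie in $\frac12+\Z$.
\end{lemma}

\begin{proof}
Removing the octahedra from a unit lattice cube leaves the closed tetrahedron spanned by the four vertices with odd sum. Its faces lie in the given planes, and its edges are diagonals of the faces of the cube.

Choose a point of $X$ outside all the planes, and any line in $X$ through it. The point is interior to a tetrahedron. The line cannot meet the relative interior of a face of a tetrahedron, for it would cross into an octahedron. So it leaves the tetrahedron at two points which lie on edges and on no common face. These are interior points of two opposite edges.

At either point the line crosses the interior of a face of the cube and enters the interior of the next tetrahedron, where the same argument applies. Hence it stays in one column of cubes, and is parallel to an axis. Since it meets two opposite edges, it passes through the centres of the faces it crosses. Only finitely many directions are possible, so $X$ is this line.
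\end{proof}

The next proof uses the uniqueness of a destabilizing line, familiar from parabolic bundles \cite{MS}. An irrational exponent allows us to vary the weights.

\begin{lemma}\label{descent}
Over $K(x)$, the system $M_\nu$ is projectively equivalent to the pullback of a Gauss equation by a nonconstant element of $K(x)$.
\end{lemma}

\begin{proof}
Take $u$ and the Gauss equation of Lemma \ref{two}, with exponent differences $\theta\in K^3$. Give $\mathsf V=E_0^2$ the connection $\nabla=d-M_\nu\,dx$. It has two rational structures compatible with $\nabla$ and with the determinant. One is $\mathsf V_x=K(x)^2$. The other is $\mathsf V_u=gK(u)^2$, where $g\in\SL_2(E_0)$ is the equivalence with the traceless Gauss system. We shall find two lines that are defined for both structures.

\emph{Degrees of lines.} Let $\chi:K\to\R$ be $\Q$-linear with $\chi(1)=1$. Let $v\in\mathsf V$ be nonzero, with entries in a finite extension $\mathsf F$ of $K(x)$. At a place $P$ of $\mathsf F$ with local parameter $s$, take a formal fundamental matrix $Y_P$ of determinant one. The entries of $Y_P^{-1}v$ are series in monomials $s^\mu(\log s)^j$. Let $\ord_Pv$ be the least value of $\chi(\mu)$ among the monomials that occur. It is zero for almost all $P$, and
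\[
\ord_P(fv)=\ord_Pf+\ord_Pv,\qquad \ord_Pv+\ord_P\tilde v\le\ord_P\det(v,\tilde v).
\]
So $\sum_P\ord_Pv$ depends only on the line spanned by $v$ and on $\mathsf F$. Enlarging $\mathsf F$ multiplies it by the degree of the extension. Call the line \emph{$\chi$-positive} if the sum is positive.

The inequality shows that there is at most one $\chi$-positive line. The group $\operatorname{Gal}(E_0/K(x))$ preserves positivity. Hence a $\chi$-positive line is spanned by a vector of $\mathsf V_x$.

\emph{Contiguous lines.} To a line spanned by $v$ attach the ratio $\tau$ of the two entries of $Y_1^{-1}v$, where $Y_1$ is a fundamental matrix of $M_\nu$. For each $k\in\Z^3$ with even sum, contiguity provides a line $\Lambda_k$, spanned by a vector $v\in\mathsf V_u$, whose $\tau$ is a ratio of solutions of the Gauss equation with differences $\theta+k$.

The entries of $Y_1^{-1}v$ satisfy a Fuchsian equation over $K(u)$. Its exponents $\mu_P,\mu_P'$ differ by $\theta_i+k_i$ at $0,1,\infty$ and by $1$ elsewhere. Fuchs's relation $\sum_P(\mu_P+\mu_P'-1)=-2$ gives, on summing over the places of $K(u)$,
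\[
\sum_P\min(\chi(\mu_P),\chi(\mu'_P))=\frac12\Big(1-\sum_i|\chi(\theta_i)+k_i|\Big).
\]
Thus $\Lambda_k$ is $\chi$-positive when $\chi(\theta)\in O_k$.

As $\chi$ varies, $\chi(\theta)$ runs through the real affine space $X$ defined by the affine relations over $\Q$ that $\theta$ satisfies. Some $\theta_i$ is irrational, because $2\nu-1$ is, so $\dim X>0$. The Gauss equation is neither reducible nor dihedral. By Lemma \ref{oct}, $X$ meets some $O_k$. Being defined over $\Q$, it is invariant under a nonzero translation in $2\Z^3$, so it meets infinitely many. A line $\Lambda_k$ determines the numbers $(\theta_i+k_i)^2$. We therefore obtain two distinct lines $\Lambda,\tilde\Lambda$, each spanned both by a vector of $\mathsf V_x$ and by a vector of $\mathsf V_u$.

\emph{A common subfield.} Choose generators $v,\tilde v$ of these lines with determinant one, and write
\[
\nabla v=\omega_0v+\omega_1\tilde v,\qquad \nabla\tilde v=\omega_2v-\omega_0\tilde v.
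\]
The differentials $\omega_1,\omega_2$ are nonzero, since $\mathsf V$ is irreducible. Replacing $v,\tilde v$ by $fv,\tilde v/f$ replaces $\omega_0,\omega_1,\omega_2$ by $\omega_0+df/f$, $f^2\omega_1$, $f^{-2}\omega_2$. Hence the function
\[
I=\frac{\big(4\omega_0-d\log(\omega_1/\omega_2)\big)^2}{\omega_1\omega_2}
\]
does not depend on the generators, and it lies in $K(x)\cap K(u)$.

If $I$ were constant, we could scale so that $\omega_1=\omega_2$, and the connection matrix would be $\omega_1$ times a constant matrix. An eigenvector would give an invariant line. So $I$ is nonconstant, and by L\"uroth's theorem $K(x)\cap K(u)=K(z)$ with $z$ nonconstant.

\emph{The equation on the $z$-line.} Let $\tau$ be the ratio attached to $\Lambda$. By the chain rule, the Schwarzian derivative $\{\tau,z\}$ lies in both $K(x)$ and $K(u)$, hence in $K(z)$. Consider
\begin{equation}\label{Z}
\frac{d^2Z}{dz^2}+\frac12\{\tau,z\}Z=0.
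\end{equation}
Its pullback to $K(x)$ is projectively equivalent to $M_\nu$, so it is Fuchsian. Its pullback to $K(u)$ has the same ratio of solutions as a Gauss equation.

Let $s$ be the number of points at which no ratio of solutions of \eqref{Z} is a local parameter, and let $e=[K(u):K(z)]$. Every unramified point above these $s$ points is one of $u=0,1,\infty$. So they have at most $(se+3)/2$ preimages. By the Riemann--Hurwitz formula they have at least $(s-2)e+2$. It follows that $(s-4)e\le-1$, that is, $s\le3$. After a M\"obius change of $z$, equation \eqref{Z} is a Gauss equation.
\end{proof}

\begin{proof}[Proof that (c) implies (a)]
Let $z=\phi(x)$ be the function in Lemma \ref{descent}. Modulo $\Z$ and up to sign, pullback multiplies exponent differences by ramification indices. Since $2\nu-1\notin\C$, the exponent difference of the Gauss equation at $\phi(\infty)$ is not in $\C$. So $\phi(\infty)$ is one of the three singular points, and we may take it to be $\infty$. No finite point maps to it, because the exponents of $M_\nu$ at finite points lie in $\C$. Thus $\phi\in K[x]$.

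The equivalence is an identity between rational functions with finitely many coefficients in $K$. It therefore specializes to almost all indices $n$. For such an $n$ the system $M_n$, and hence $L$, is projectively equivalent to the pullback of a complex Gauss equation by a nonconstant complex polynomial.

This Gauss equation is irreducible. A power of its projective monodromy at $\infty$ is parabolic, so $\theta_\infty\in\Z$. By contiguity we may replace $\theta$ by $(\theta_0+\theta_\infty,\theta_1,0)$. These are the exponent differences of some $H_{a,b}$, and $a,b\notin\Z$ by irreducibility. This completes the proof of Theorem \ref{main}.
\end{proof}

\section{Fuchsian Groups}

\begin{proof}[Proof of Theorem \ref{groups}]
We saw in Section 4 that tree groups satisfy (a). Conversely, assume (a) for $L_\Gamma$ and put $d=\deg\phi$. Let $\Sigma\subset\C$ be a finite set containing $0$, $1$, the critical values of $\phi$ and the points $\phi(e_i)$. Then $\Pi'=\pi_1(\C\setminus\phi^{-1}\Sigma)$ has index $d$ in $\Pi=\pi_1(\C\setminus\Sigma)$. Normalize the projective monodromy $\varrho$ of $H_{a,b}$ so that its restriction to $\Pi'$ is the monodromy of $\tau$, with image $\Gamma$.

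Let $\gamma\in\Pi$ be a loop around $\infty$. Since $\phi$ is a polynomial, $1,\gamma,\dots,\gamma^{d-1}$ represent the cosets of $\Pi'$. We may assume that $\varrho(\gamma^d)$ is $\tau\mapsto\tau+1$. Then $\varrho(\gamma)$ is $\tau\mapsto\tau+1/d$, and $\varrho(\gamma^i)\notin\Gamma$ for $0<i<d$. Hence $\ker\varrho\subset\Pi'$. Being normal, this kernel acts trivially on the fibre of $\phi$.

For $t\in\Sigma$ let $h(t)$ be the order of the image under $\varrho$ of a small loop around $t$. It equals $1$ unless $t$ is $0$ or $1$. If $h(t)$ is finite, the ramification index $e$ of any point above $t$ divides $h(t)$, and that point has order $h(t)/e$ for $\Gamma$. If $h(t)=\infty$, every point above $t$ is a cusp. So $\phi$ is an orbifold covering from the quotient by $\Gamma$ to the sphere of signature $(h(0),h(1),\infty)$. Thus $\Gamma$ lies in a triangle group with Hauptmodul $\phi(x)$.
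\end{proof}

\begin{cor}
Among the groups $\Gamma_0(N)$ of genus zero, the conditions of Theorem \ref{main} hold for $N=1,2,3,4,8,9,16$ and fail for $N=5,6,7,10,12,13,18,25$. Among the Fricke groups $\Gamma_0^*(N)$ of genus zero with $N\ge2$, they hold exactly for $N=2,3,4$.
\end{cor}

\begin{proof}
Suppose that $\Delta=\Gamma\Delta_\infty$ is a group, where $\Delta_\infty$ is generated by $U:\tau\mapsto\tau+1/d$. For $\gamma\in\Gamma$ we can write $U\gamma=\gamma_1U^k$ with $\gamma_1\in\Gamma$. Then $\gamma_1\infty=\gamma\infty+1/d$, and the lower left entries $c(\gamma)$ and $c(\gamma_1)$ in $\SL_2(\R)$ agree up to sign. So for each $c>0$ the set $\{\gamma\infty:|c(\gamma)|=c\}$ is invariant under $U$.

For $\Gamma_0(N)$ and $c=N$ this set consists of the fractions $k/N$ with $\gcd(k,N)=1$. Its invariance forces $d$ to divide $h=N/N_0$, where $N_0$ is the product of the primes dividing $N$. Hence $\Delta$ lies in the group of maps $\tau\mapsto\gamma(h\tau)/h$ with $\gamma\in\Gamma_0(N_0)$. This group contains $\Gamma_0(N)$ with index $h$, and translations represent the cosets. A Fuchsian group containing a triangle group is again a triangle group, by the count at the end of Lemma \ref{descent}. So $\Gamma_0(N)$ is a tree group if and only if $\Gamma_0(N_0)$ is a triangle group. This holds for $N_0=1,2,3$. For $N_0=5,6,7,10,13$ the total numbers of cusps and elliptic points are $4,4,4,6,6$.

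For $\Gamma_0^*(N)$ and $c=\sqrt N$ the set is $\Z$. So $d=1$, and the group must itself be a triangle group. It has the elliptic point $i/\sqrt N$ of order two, so its area must be at most $\pi$, with equality only if it has two cusps. The area is $\frac\pi6N\prod_{p\mid N}(1+1/p)$, which gives $N\le5$. For $N=5$ the area is $\pi$ and there is one cusp. For $N=2,3,4$ the signatures are $(2,4,\infty)$, $(2,6,\infty)$ and $(2,\infty,\infty)$.
\end{proof}

\end{document}
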